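\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kk}{{\bf k}}
\newcommand{\rr}{{\bf r}}
\newcommand{\RR}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\uu}{{\bf u}}
\newcommand{\gv}{{\bf g}}
\newcommand{\BB}{{\bf B}}
\newcommand{\dd}{{\bf d}}
\newcommand{\ff}{{\bf f}}
\newcommand{\sg}{{\bm\sigma}}
\newcommand{\OO}{{\cal O}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Momentum Tail of an Ultracold Fermi Gas with Arbitrary Spin-Orbit Coupling:\\ All Orders up to the Three-Body Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $2\times2$ momentum distribution of a three-dimensional two-component Fermi gas with a zero-range interaction, an arbitrary linear spin-orbit coupling (SOC), and a smooth trap that may depend on spin. Its large-momentum tail was known through order $1/k^5$. We obtain it in closed form through order $1/k^8$, for any atom number and scattering length. The remainder, averaged over a momentum window of fixed relative width, is $\OO(k^{-2s-5+\eta})$ for every $\eta>0$, where $2s+5=8.545\ldots$. The only input beyond the model is the standard law that the number of triplets of size $\ell$ is $\OO(\ell^{2s+2})$. We also find a universal relation that expresses the spin-dependent part of the tail through the gradient of the spin-averaged part. In a uniform Zeeman field this relation contains no additional many-body parameter. Finally, a leading-order matching calculation gives the angular average of the $1/k^{2s+5}$ term in terms of the three-body contacts. This term is nonzero in general, so the expansion in integer powers ends at $1/k^8$.
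\end{abstract}
\maketitle

\section{Introduction}

Near a Feshbach resonance, the scattering length of a two-component Fermi gas can exceed the interatomic distance. Much of what is known exactly about this regime comes from Tan's universal relations \cite{Tan1,Tan2,BP,Tan2011}. The central one states that the momentum distribution decays as $C/k^4$, where the contact $C$ also controls the energy and the short-range correlations. The $1/k^6$ term has been related to the momentum and energy of close pairs \cite{WC,Emmons}.

Synthetic spin-orbit coupling (SOC) has also been realized in Fermi gases \cite{exp}. It turns the momentum distribution into a $2\times2$ matrix. Peng \textit{et al.} studied the angular-averaged tail for isotropic SOC with $s$- and $p$-wave interactions \cite{Peng}. Jie, Qi and Zhang treated an arbitrary linear SOC and an arbitrary trap, with a zero-range $s$-wave interaction, and obtained the matrix through order $1/k^5$ \cite{JQZ}. Zhang and Sun reached the same order for Raman and isotropic SOC in a uniform gas, and also extracted the leading Raman-induced terms from a two-body diagram \cite{ZS}. For a one-dimensional gas, two-body matching has been carried to order $1/k^8$ \cite{Qin}. To our knowledge, no complete order beyond $1/k^5$ is available for arbitrary SOC in three dimensions.

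The higher orders raise a many-body question. Dimensional analysis allows a $1/k^7$ term proportional to the contact density times the atomic density. It also allows a $1/k^8$ term quadratic in the contact density, and such a term is present in BCS mean-field theory. A calculation with two atoms cannot detect either of them. Without SOC, Tan estimated by power counting that three-fermion clusters contribute only at order $1/k^{8.545}$ \cite{Tan2}. Here we derive a bound of this order on the whole $N$-body remainder, with SOC and a trap, and we calculate every term above it.

\subsection{Our main results}

We write the distribution as $n(\kk)=n_0(\kk)+\sg\cdot{\bf S}(\kk)$ and denote the SOC matrix by $\lambda$. Results (A)--(C) hold under the assumptions stated in Sec.~II.

\textbf{(A)} Through order $1/k^8$ the tail is that of a single close pair, averaged over the position, momentum and energy of the pair. All other contributions are $\OO(k^{-2s-5+\eta})$ for every $\eta>0$, with $2s+5=8.545\ldots$ (see Eq.~(\ref{red})).

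\textbf{(B)} We give all four elements of $n(\kk)$ through order $1/k^8$ (see Eq.~(\ref{main})). This adds three orders to the result of Ref.~\cite{JQZ}. The Zeeman field and the derivatives of the trap first appear explicitly at order $1/k^8$.

\textbf{(C)} To the same order, ${\bf S}$ equals $\lambda\nabla_{\kk}n_0$ plus explicit corrections (see Eq.~(\ref{spin})). In particular:
\begin{itemize}
\item In a uniform Zeeman field and any spin-independent trap, the tail of $n_0$ determines the $1/k^5$, $1/k^6$, $1/k^7$ and $1/k^8$ terms of ${\bf S}$.
\item Without SOC, ${\bf S}$ is $\OO(1/k^8)$, which sharpens the bound $\OO(1/k^6)$ of Ref.~\cite{JQZ}. The coefficient is set by the curvature of the Zeeman field.
\end{itemize}

\textbf{(D)} Using also the known form of the wave function at a three-atom encounter, we calculate the angular average of the $1/k^{2s+5}$ term (see Eq.~(\ref{three})). Its spin-dependent part is nonzero whenever the close triplets are spin polarized.

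Section II fixes the model and the assumptions, and Sec.~III reduces the problem to one pair. The momentum distribution is given in Sec.~IV and the three-body term in Sec.~V. We conclude in Sec.~VI. The appendices contain the estimates and the algebra.

\section{System and wave function}

We consider $N$ identical pseudo-spin-$1/2$ fermions and set $\hbar=m=1$. The one-body Hamiltonian is that of Ref.~\cite{JQZ},
\begin{equation}
h=\frac{{\bf p}^2}{2}+\sg\cdot\lambda{\bf p}+U(\rr),\qquad U(\rr)=V(\rr)+\sg\cdot\BB(\rr).
\end{equation}
Here $\lambda$ is any real $3\times3$ matrix, and ${\bm\lambda}_j$ will denote its $j$-th column. We take $U$ to be smooth and bounded together with its derivatives. This covers optical traps, lattices, Raman couplings and uniform Zeeman fields.

The interaction is imposed by the modified Bethe-Peierls condition \cite{ZZD}. As $\rr=\rr_1-\rr_2\to0$ at fixed $\RR=(\rr_1+\rr_2)/2$,
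\begin{equation}
\Psi=\Big[\frac1r-\frac1a-\frac i2(\sg^{(1)}-\sg^{(2)})\cdot\lambda\hat{\rr}\Big]|S\rangle_{12}\,A(\RR;\rr_3,\ldots,\rr_N)+\OO(r).\label{bp}
\end{equation}
Here $a$ is the scattering length and $|S\rangle_{12}$ is the singlet. The pair amplitude $A$ carries the spins of atoms $3,\ldots,N$.

Let $H_n$ be the resulting $n$-atom Hamiltonian. As in the earlier work, we take the model to be well defined, that is, $H_n$ is self-adjoint and bounded below for $n\le N$. Without SOC the lower bound is proved in Ref.~\cite{Goto}. Unless stated otherwise, $\Psi$ is a normalized eigenstate of $H_N$ with energy $E$.

We assume one further property. Let $N_3(\ell)$ be the mean number of triplets whose three interatomic distances are all below $\ell$. Then
\begin{equation}
N_3(\ell)=\OO(\ell^{\nu})\quad(\ell\to0),\qquad \nu=2s+2,\qquad s=1.772724\ldots\label{n3}
\end{equation}
This is the standard three-fermion scaling law \cite{PSS,Tan2004,WL}, and its exponent has recently been measured \cite{Heintze}. In a triplet of size $\ell$, the SOC and $1/a$ are corrections of relative order $\ell$, and $U$ is of relative order $\ell^2$. They therefore do not enter the equation that fixes $s$. We take Eq.~(\ref{n3}) as an input, and our estimates use only $5<\nu<6$.

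For pair amplitudes we define
\begin{equation}
(A',A)=8\pi^2N(N-1)\int d\RR\,d\rr_3\cdots d\rr_N\,A'^{\dagger}A,\qquad\langle O\rangle=(A,OA).
\end{equation}
The momentum and the internal energy of a close pair are represented by the operators
\begin{equation}
\PP=-i\nabla_{\RR},\qquad \varepsilon=E-H_{N-2}-\frac{\PP^2}{4}-2V(\RR),
\end{equation}
where $H_{N-2}$ acts on atoms $3,\ldots,N$. The contact is $C=\langle1\rangle$, and we put ${\bf J}=\langle\PP\rangle$. For a function of $\RR$, the bracket is its integral against the contact density.

The momentum distribution is
\begin{equation}
n_{\sigma\sigma'}(\kk)=\langle\Psi|\hat c^\dagger_{\sigma'}(\kk)\hat c_\sigma(\kk)|\Psi\rangle=[n_0(\kk)+\sg\cdot{\bf S}(\kk)]_{\sigma\sigma'},
\end{equation}
with $\hat c_\sigma(\kk)=\int d\rr\,e^{-i\kk\cdot\rr}\hat\psi_\sigma(\rr)$. It is the transpose of the matrix used in Ref.~\cite{JQZ}.

We say that a remainder $\delta n(\kk)$ is $\OO(k^{-p})$ if
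\begin{equation}
K^{-3}\int d\kk\,w(\kk/K)\,\delta n(\kk)=\OO(K^{-p})\qquad(K\to\infty)\label{window}
\end{equation}
for every smooth $w$ with compact support away from the origin. This corresponds to a measurement with fixed, arbitrarily fine, relative resolution. Such an expansion fixes each coefficient in each direction. It can be differentiated term by term, because the derivative can be moved onto $w$.

\section{Reduction to a single pair}

We first need to know which averages $\langle O\rangle$ exist. Adding a constant to $V$ does not change $\varepsilon$, so we may assume that all $H_n\ge0$. Define
\begin{equation}
\varrho=\min_{l\ge3}|\RR-\rr_l|,\qquad\Lambda=(1+\PP^2+H_{N-2})^{1/2}.
\end{equation}
In Appendix B we show that Eq.~(\ref{n3}) implies
\begin{equation}
\|1_{\varrho<\ell}\,A\|^2=\OO(\ell^{\nu-1}),\qquad\|\Lambda^\gamma A\|<\infty\quad\text{for }2\gamma<\nu-1,\label{reg}
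\end{equation}
where $1_{\ldots}$ projects onto the indicated range. Assign degree one to $\PP$ and degree two to $H_{N-2}$. Since $\nu>5$, we may take $\gamma=2$. Thus every average of degree at most four is finite, once the derivatives are shared between bra and ket.

Now consider a pair that is created at contact and then moves without interacting with the other atoms:
\begin{equation}
(h_1+h_2+H_{N-2}-E)\,\Phi=4\pi\delta(\rr_1-\rr_2)|S\rangle_{12}A.\label{pair}
\end{equation}
We write
\begin{equation}
\int d\rr_1e^{-i\kk\cdot\rr_1}\Phi=4\pi e^{-i\kk\cdot\rr_2}\,(f_0+\ff\cdot\sg^{(1)})|S\rangle_{12}\label{ansatz}
\end{equation}
and rename $\rr_2$ as $\RR$. Acting on $f_0$ and $\ff$, the operators ${\bf p}_1$, ${\bf p}_2$ and $\rr_1$ become $\kk$, $\PP-\kk$ and $\RR+i\nabla_{\kk}$. Using $\sg^{(2)}|S\rangle_{12}=-\sg^{(1)}|S\rangle_{12}$, we find that the singlet and triplet parts of Eq.~(\ref{pair}) are
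\begin{equation}
\begin{aligned}
(z+\Delta V)f_0+(\dd+\Delta\BB)\cdot\ff&=A,\\
(z+\Delta V)\ff+(\dd+\Delta\BB)f_0+i({\bf b}+\Delta\BB)\times\ff&=0.
\end{aligned}\label{feq}
\end{equation}
Here
\begin{equation}
z=(\kk-\PP/2)^2-\varepsilon,\qquad\dd=\lambda(2\kk-\PP),\qquad{\bf b}=\lambda\PP+2\BB(\RR).
\end{equation}
The symbol $\Delta V$ stands for the Taylor series of $V(\RR+i\nabla_{\kk})-V(\RR)$, and $\Delta\BB$ is defined in the same way.

The term $k^2$ in $z$ dominates, so Eq.~(\ref{feq}) has a unique formal solution in decreasing powers of $k$. Its term of order $k^{-2-j}$ is an operator of degree at most $j$ applied to $A$.

The reduced spin matrix of atom 1 in the state $M^{(1)}|S\rangle_{12}$ is $MM^\dagger/2$. In Appendix C we prove that adding up the pairs gives the full $N$-body distribution, in the following sense. For every $\eta>0$,
\begin{equation}
\begin{aligned}
n_0&=(f_0,f_0)+(f_\alpha,f_\alpha)+\OO(k^{-\nu-3+\eta}),\\
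S_\alpha&=2\re(f_0,f_\alpha)-i\epsilon_{\alpha\beta\gamma}(f_\beta,f_\gamma)+\OO(k^{-\nu-3+\eta}),
\end{aligned}\label{red}
\end{equation}
where the series on the right are truncated after $1/k^8$. Repeated Cartesian indices are summed.

The exponent has a simple origin. An atom of momentum $k$ probes distances of order $1/k$, and the pair description fails only if a third atom is that close. This happens with probability of order $k^{-\nu}$, spread over a momentum volume of order $k^3$.

\section{Momentum distribution function}

Let $\uu=\kk/k$, $\gv=\lambda\uu$ and $\partial_u=\uu\cdot\nabla_{\RR}$. We introduce two $2\times2$ matrices whose entries are operators on $A$:
\begin{equation}
x=\uu\cdot\PP-2\sg\cdot\gv,\qquad W=\frac{\PP^2}{4}-\varepsilon-\sg\cdot\lambda\PP.
\end{equation}
They satisfy $z+\sg\cdot\dd=k^2-kx+W$. Solving Eq.~(\ref{feq}) and inserting the solution into Eq.~(\ref{red}), we obtain our main formula (Appendix D):
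\begin{equation}
\begin{aligned}
n(\kk)={}&\frac{C}{k^4}+\frac{2\langle x\rangle}{k^5}+\frac{\langle3x^2-2W\rangle}{k^6}+\frac{\langle4x^3-3xW-3Wx\rangle}{k^7}\\
&+\frac{\langle5x^4-4(x^2W+xWx+Wx^2)+3W^2\rangle+\Gamma_0+\sg\cdot{\bm\Gamma}}{k^8}+\OO(k^{-2s-5+\eta}),
\end{aligned}\label{main}
\end{equation}
with
\begin{align}
\Gamma_0&=\langle8\partial_u^2V-\nabla^2V\rangle,\label{g0}\\
{\bm\Gamma}&=\big\langle8\partial_u^2\BB-\nabla^2\BB+24\,\partial_u\BB\times\gv-2\,\partial_j\BB\times{\bm\lambda}_j-8\,\gv\times({\bf b}\times\gv)\big\rangle.\label{gv}
\end{align}
In Eqs.~(\ref{g0}) and (\ref{gv}) the symbols $\partial$ and $\nabla$ act only on $V$ and $\BB$. Apart from $\Gamma_0$ and ${\bm\Gamma}$, Eq.~(\ref{main}) is the expansion of $\langle(k^2-kx+W)^{-2}\rangle$. Since $2\langle x\rangle=2\uu\cdot{\bf J}-4C\sg\cdot\gv$, its first two terms are the result of Ref.~\cite{JQZ}.

\subsection{Spin-averaged part}

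The first terms of $n_0$ are
\begin{equation}
n_0=\frac{C}{k^4}+\frac{2\uu\cdot{\bf J}}{k^5}+\frac{\big\langle3(\uu\cdot\PP)^2-\tfrac12\PP^2+2\varepsilon\big\rangle+12Cg^2}{k^6}+\OO(k^{-7}).\label{n0}
\end{equation}
Thus the SOC first enters $n_0$ explicitly at order $1/k^6$, through the term $12C|\lambda\uu|^2$. For $\lambda=0$ the angular average of the $1/k^6$ coefficient is $\langle\PP^2/2+2\varepsilon\rangle$. This agrees with Ref.~\cite{WC}, where $\langle\varepsilon\rangle/8\pi$ is identified as the derivative of $E$ with respect to the effective range.

\subsection{Spin-dependent part}

At order $1/k^5$ the SOC acts as a spin-dependent shift of the momentum. Zhang and Sun noted this, and pointed out that such a shift is ambiguous at higher orders when the couplings do not commute \cite{ZS}. We now derive the relation that replaces it.

We expand $(z+\sg\cdot\dd)^{-2}$ in powers of $\dd$. The term of order $d^{\,j}$ starts at $k^{-4-j}$. Because $\lambda\nabla_{\kk}z=\dd$, the first-order term is exactly
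\begin{equation}
-\sg\cdot(z^{-1}\dd z^{-2}+z^{-2}\dd z^{-1})=\sg\cdot\lambda\nabla_{\kk}z^{-2}.
\end{equation}
From the second order on, operator ordering matters only at order $k^{-9}$ (Appendix D). The next three terms are therefore $3d^2z^{-4}$, $-4d^2\sg\cdot\dd\,z^{-5}$ and $5d^4z^{-6}$. The gradient of the last one is $\OO(k^{-9})$, and
\begin{equation}
-4d^2\dd\,z^{-5}-\lambda\nabla_{\kk}(3d^2z^{-4})=8d^2\dd\,z^{-5}-12\lambda\lambda^{T}\dd\,z^{-4}.
\end{equation}
The right side is of order $k^{-7}$. We may drop $\varepsilon$ from it and expand it to first order in $\PP$. This gives the universal relation
\begin{equation}
{\bf S}(\kk)=\lambda\nabla_{\kk}n_0(\kk)+\Big(C-\frac12{\bf J}\cdot\nabla_{\kk}\Big)\frac{64g^2\gv-24\lambda\lambda^{T}\gv}{k^7}+\frac{\bm\Gamma}{k^8}+\OO(k^{-2s-5+\eta}).\label{spin}
\end{equation}
The pair energy and all higher moments of $\PP$ have dropped out.

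For uniform $\BB$ we have ${\bm\Gamma}=-8\gv\times[(\lambda{\bf J}+2C\BB)\times\gv]$. The only many-body quantities in Eq.~(\ref{spin}) besides $n_0$ are then $C$ and ${\bf J}$, and both can be read from Eq.~(\ref{n0}). A spin-blind measurement therefore predicts four orders of the spin texture.

We note three special cases.
\begin{itemize}
\item For isotropic SOC, $\lambda_{\alpha\beta}=\kappa\delta_{\alpha\beta}$, with $\BB=0$ and ${\bf J}=0$, we have ${\bf S}=\kappa\nabla_{\kk}n_0+40\kappa^3C\uu/k^7$ up to the remainder in Eq.~(\ref{spin}).
\item For the Raman coupling $\kappa\sigma_zp_z+\Omega\sigma_x$, the transverse component starts as $S_x=-16C\kappa^2\Omega k_z^2/k^{10}$. After converting the normalization, this is the spin-mixing term in Eq.~(23) of Ref.~\cite{ZS}, which checks the last term of Eq.~(\ref{gv}).
\item For $\lambda=0$, the whole tail of ${\bf S}$ above the remainder is $\langle8\partial_u^2\BB-\nabla^2\BB\rangle/k^8$.
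\end{itemize}

\subsection{Non-stationary states}

The results are linear in the density matrix, so they hold for finite mixtures of eigenstates. The estimates in the appendices also apply to the cross term between two eigenstates of energies $E\pm\omega/2$, each obeying Eq.~(\ref{n3}). Define $\varepsilon$ with the mean energy $E$ and put ${\cal D}=z+\sg\cdot\dd$. The only change is that ${\cal D}^{-2}$ becomes
\begin{equation}
({\cal D}+\omega/2)^{-1}({\cal D}-\omega/2)^{-1}={\cal D}^{-2}+\frac{\omega^2}{4k^8}+\OO(k^{-9}).
\end{equation}
For a finite superposition of eigenstates, $\Gamma_0$ therefore gains the term $-\frac14d^2C/dt^2$, and Eq.~(\ref{spin}) is unchanged.

\section{Three-body term}

We now identify the leading part of the remainder. For this we need the factorization of $\Psi$ at a three-atom encounter \cite{Tan2004,WL}, which is more than Eq.~(\ref{n3}). The calculation is a leading-order matching, like the one for bosonic trimers in Ref.~\cite{CW}. We give no error bound for it, and Secs.~III and IV do not depend on it.

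When three atoms have large momenta, $\lambda$, $U$, $E$ and $1/a$ are negligible. For spins $\uparrow\uparrow\downarrow$ and momenta $\kk_1$, $\kk_2$, $-\kk_1-\kk_2$, the relative wave function is then
\begin{equation}
\frac{F(\kk_1)-F(\kk_2)}{k_1^2+k_2^2+\kk_1\cdot\kk_2},\qquad F(\kk)\propto k^{-s-2}Y_1^m(\hat\kk),\label{f3}
\end{equation}
where $F/4\pi$ is the Fourier transform of the singular part of the pair amplitude.

The normalization is supplied by Werner and Leyronas \cite{WL}. Their three-body contacts $C_{2,1}$ and $C_{1,2}$ are defined so that the numbers of $\uparrow\uparrow\downarrow$ and $\uparrow\downarrow\downarrow$ triplets with $\frac23\sum_{i<j}r_{ij}^2<\ell^2$ behave as $C_{2,1}\ell^{2s+2}$ and $C_{1,2}\ell^{2s+2}$. Their Eqs.~(23)--(25) state that the angular-averaged distribution of the momentum of close pairs decays as ${\cal M}(C_{2,1}+C_{1,2})/P^{2s+4}$, with ${\cal M}\simeq2272$. A $\uparrow\uparrow\downarrow$ triplet contains two pairs. Hence the angular average of $2|F|^2$, summed over such triplets, is ${\cal M}C_{2,1}/k^{2s+4}$.

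We square Eq.~(\ref{f3}), fix the momentum of one atom, and integrate over the remaining momentum. After angular averaging, the interference term carries the factor $c=\hat\kk_1\cdot\hat\kk_2$. With $q=k_2/k_1$, $D=1+q^2+qc$ and $\int_q=2\pi\int_0^\infty q^2dq\int_{-1}^1dc$, we meet four integrals:
\begin{equation}
\begin{aligned}
I_1&=\int_q\frac{q^{-2s-4}}{D^2}=-\frac{4\pi^2}{\sqrt3}\frac{\cos(\pi s/3)}{\cos\pi s},&
I_2&=\int_q\frac1{D^2}=\frac{2\pi^2}{\sqrt3},\\
I_3&=\int_q\frac{c\,q^{-s-2}}{D^2},&
I_4&=\int_q\frac{c\,q^{-s-2}(D+qc)^{s+1}}{D^2}.
\end{aligned}
\end{equation}
The power divergences of $I_1$ at small $q$ belong to the pair terms already counted in Eq.~(\ref{main}), so we have taken its finite part. The integrals $I_3$ and $I_4$ converge when the $c$ integration is done first, since $s<2$.

The two majority atoms together give $I_1+I_2-2I_3$. For the minority atom, $|\kk_1+\kk_2|$ is fixed instead of $k_1$. By homogeneity this multiplies the interference term by $(|\kk_1+\kk_2|/k_1)^{2s+2}=(D+qc)^{s+1}$, so this atom gives $I_1-I_4$. The non-integer term in the angular average of $n_{\uparrow\uparrow}$ is therefore
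\begin{equation}
\frac{{\cal M}}{(2\pi)^3}\,\frac{(I_1+I_2-2I_3)\,C_{2,1}+(I_1-I_4)\,C_{1,2}}{k^{2s+5}}.\label{three}
\end{equation}
For $n_{\downarrow\downarrow}$ the two contacts are exchanged. The quantization axis is arbitrary, so this fixes the whole angular-averaged matrix.

In $n_{\uparrow\uparrow}-n_{\downarrow\downarrow}$ the integral $I_1$ cancels, leaving $(I_2-2I_3+I_4)(C_{2,1}-C_{1,2})$. The function $D^{-2}$ decreases with $c$, so $I_3<0$. Both $D+qc$ and $(D+qc)/D=2-(1+q^2)/D$ are nonnegative and increase with $c$, so $I_4>0$. Hence $I_2-2I_3+I_4>0$. Whenever $C_{2,1}\ne C_{1,2}$, the remainders in Eqs.~(\ref{main}) and (\ref{spin}) contain a term of order $k^{-2s-5}$.

\section{Summary}

We have extended the momentum tail of a Fermi gas with arbitrary SOC from order $1/k^5$ to order $1/k^8$, and bounded the many-body remainder by the number of close triplets. To this order the spin-dependent part follows from the spin-averaged part through Eq.~(\ref{spin}). The next term has the non-integer power $8.545$ and is governed by the three-body contacts. The departure from Eq.~(\ref{spin}) is thus a one-body observable whose leading behavior measures three-body correlations.

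These statements concern the zero-range model. A comparison with experiment must also account for finite-range corrections, which become more important at each successive order. As emphasized in Refs.~\cite{JQZ,ZS}, $\lambda$, $U$ and $n(\kk)$ must all refer to the same frame.

\appendix

\section{Locality}

In the appendices, $\lesssim$ means an inequality up to a constant that is independent of $K$, $\ell$ and $t$. A quantity is called negligible if it is smaller than every power of $1/K$.

Let ${\sf H}\ge0$ be a Hamiltonian in which the atoms are divided into groups, with antisymmetry and Eq.~(\ref{bp}) imposed only inside each group. For a real function $\theta$ that is symmetric inside each group,
\begin{equation}
\re\langle e^{2\theta}\phi|{\sf H}\phi\rangle=\langle e^\theta\phi|{\sf H}|e^\theta\phi\rangle-\tfrac12\big\||\nabla\theta|\,e^\theta\phi\big\|^2.
\end{equation}
This is the usual localization identity, which is used for zero-range fermions in Ref.~\cite{MS}. It holds here because the energy form is the limit of the free form on $r_{ij}>r_0$ plus surface terms without derivatives, as $r_0\to0$. These surface terms and the first-order SOC term do not contribute to the last term.

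It follows that $\|e^\theta e^{-t{\sf H}}e^{-\theta}\|\le\exp(t\sup|\nabla\theta|^2/2)$. Take $\theta$ proportional to the distance from a given region and optimize the slope. The matrix elements of $e^{-t{\sf H}}$ between two regions of configuration space at distance $\delta_0$ are then bounded by $e^{-\delta_0^2/2t}$. This Davies-Gaffney bound is equivalent to the statement that $\cos(y\sqrt{\sf H})$ enlarges supports by at most $|y|/\sqrt2$ \cite{Sikora}. We use two consequences.

(L1) Under $\cos(y\sqrt{\sf H})$, no position and no interatomic distance changes by more than $|y|$.

(L2) Let ${\sf H}'$ be obtained by splitting one group in two, and let ${\cal A}$ be the antisymmetrizer of that group. If $\phi$ vanishes unless the two parts are more than $\ell$ apart, then ${\cal A}\cos(y\sqrt{{\sf H}'})\phi=\cos(y\sqrt{\sf H}){\cal A}\phi$ for $|y|<\ell$.

To see (L2), note that by (L1) the left side never reaches an omitted boundary condition. It therefore solves the same wave equation as the right side, with the same initial data.

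Following Ref.~\cite{CGT}, we pass to other functions of ${\sf H}$ by Fourier superposition. Let $\zeta$ be a real even Schwartz function with $\zeta(0)=1$ whose Fourier transform is supported in $[-1,1]$. Then (L1) and (L2) hold exactly for $\zeta(\ell\sqrt{\sf H})$, with range $\ell$. They also hold for
\begin{equation}
e^{-t{\sf H}}=(4\pi t)^{-1/2}\int dy\,e^{-y^2/4t}\cos(y\sqrt{\sf H}),
\end{equation}
with range $\ell$, up to an error $\OO(e^{-\ell^2/4t})$ in norm.

\section{Proof of Eq.~(\ref{reg})}

(1) We start with a two-body bound. Let $H_{12}$ be the interacting Hamiltonian of atoms 1 and 2, and let $A[\phi]$ be the pair amplitude of a state $\phi$ in its domain. Put $\xi=(H_{12}+\ell^{-2})\phi$.

For $\lambda=U=0$ and fixed $\PP$, the state $\phi$ is the free resolvent applied to $\xi$, plus $|S\rangle_{12}A[\phi]e^{-\mu r}/r$ with $\mu^2=\ell^{-2}+P^2/4$. By Eq.~(\ref{bp}), $(\mu-1/a)A[\phi]$ is the singlet component of the first piece at $r=0$. By the Cauchy-Schwarz inequality this is at most $(8\pi\mu)^{-1/2}\|\xi\|$. Hence, for small $\ell$,
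\begin{equation}
\|A[\phi]\|\lesssim\ell^{3/2}\|(H_{12}+\ell^{-2})\phi\|.\label{trace}
\end{equation}
The SOC changes the factor $\mu-1/a$ and the Cauchy-Schwarz bound by relative amounts $\OO(1/\mu)$, and $U$ is bounded. So Eq.~(\ref{trace}) holds in general.

(2) Let $H'=H_{12}+H_{N-2}$, and define
\begin{equation}
\Psi_\ell=\frac{\zeta(\ell\sqrt{H'})\Psi}{\zeta(\ell\sqrt E)},\qquad A_\ell=A[\Psi_\ell].
\end{equation}
Take a test function supported where atoms 1 and 2 are farther than $\ell$ from all the others. Applying (L2) to it and using $H_N\Psi=E\Psi$, we see that $\Psi_\ell=\Psi$ in that region. Thus $A_\ell=A$ for $\varrho>\ell$.

By (L1), the values of $A_\ell$ at $\varrho<2\ell$ depend only on the part of $\Psi$ in which three atoms are within $3\ell$ of one another. The operator $(1+\ell^2H_{12})\zeta(\ell\sqrt{H'})$ is bounded uniformly in $\ell$. Equations (\ref{trace}) and (\ref{n3}) then give
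\begin{equation}
\|1_{\varrho<2\ell}A_\ell\|^2\lesssim\ell^{-1}N_3(3\ell)\lesssim\ell^{\nu-1}.
\end{equation}
This bounds $A$ in the shell $\ell<\varrho<2\ell$. Summing over dyadic shells proves the first part of Eq.~(\ref{reg}). It also shows that $\|A-A_\ell\|^2\lesssim\ell^{\nu-1}$.

(3) The operators $\PP$ and $H_{N-2}$ preserve Eq.~(\ref{bp}) for the pair and commute with the map $\phi\mapsto A[\phi]$. Moreover, $\PP^2(1+H_{12})^{-1}$ is bounded, and the repeated commutators of $\PP$ with $H_{12}$ are derivatives of $U$. By induction, $\|(1+\ell^2H_{12})\Lambda^M\Psi_\ell\|\lesssim\ell^{-M}$ for every even $M$. Equation (\ref{trace}) gives $\|\Lambda^MA_\ell\|\lesssim\ell^{-M-1/2}$, and hence
\begin{equation}
\|1_{\Lambda>y}A\|\lesssim\ell^{(\nu-1)/2}+(y\ell)^{-M}\ell^{-1/2}.
\end{equation}
Choose $\ell=y^{-1+\delta}$ with $\delta>0$ small, and then take $M$ large. We obtain $\|1_{\Lambda>y}A\|^2\lesssim y^{-(\nu-1)(1-\delta)}$, which proves the second part of Eq.~(\ref{reg}).

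\section{Proof of Eq.~(\ref{red})}

Let $X=w({\bf p}_1/K)\,O^{(1)}$, with $w$ real and $O$ equal to the identity or a Pauli matrix. Then
\begin{equation}
\int\frac{d\kk}{(2\pi)^3}\,w(\kk/K)\,{\rm tr}[O\,n(\kk)]=N\langle\Psi|X|\Psi\rangle.
\end{equation}
By Eq.~(\ref{window}) we must calculate this quantity up to $\OO(K^{-\nu+\eta})$. Fix a small $\delta>0$ and a number $\gamma$ with $4<2\gamma<\nu-1$, and set
\begin{equation}
\tau=K^{-2+\delta},\qquad\ell=K^{-1+\delta}.
\end{equation}
Then $K^2\tau=\ell^2/\tau=K\ell=K^\delta$. Up to negligible errors, $X$ and all heat operators with $t\le\tau$ have range $\ell$.

(1) \textit{Source representation.} Let $L=h_1+H_{N-1}-E$, where $H_{N-1}$ acts on atoms $2,\ldots,N$. Equation (\ref{bp}) and $-\nabla^2r^{-1}=4\pi\delta(\rr)$ give $L\Psi=\sum_{j\ge2}q_j$. Here $q_2$ is the right side of Eq.~(\ref{pair}), and the other $q_j$ follow from it by antisymmetry. Integrating $\partial_te^{-tL}\Psi$, we get
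\begin{equation}
\Psi=e^{-\tau L}\Psi+\Phi[A],\qquad\Phi[A]=\int_0^\tau dt\,e^{-tL}\sum_{j\ge2}q_j.
\end{equation}
The first term can be dropped in $\langle\Psi|X|\Psi\rangle$, since for every $M$
\begin{equation}
\|Xe^{-\tau h_1}\|\lesssim K^{-2M}\|(1+h_1)^Me^{-\tau h_1}\|\lesssim(K^2\tau)^{-M}.\label{drop}
\end{equation}

We also define $L_2=h_1+h_2+H_{N-2}-E$ and $\Phi_2[A]=\int_0^\tau dt\,e^{-tL_2}q_2$, and similarly $\Phi_j[A]$. The operator $h$ is a covariant Laplacian plus a bounded potential, so its heat kernel is bounded by a constant times $t^{-3/2}e^{-|\rr-\rr'|^2/2t}$ for $t\le1$. Hence $\|e^{-th_1}q_j\|\lesssim t^{-3/4}\|A\|$, and for any amplitude $A$,
\begin{equation}
\|\Phi[A]\|^2+\|\Phi_2[A]\|^2\lesssim\tau^{1/2}\|A\|^2\le\ell\,\|A\|^2.\label{norm}
\end{equation}

(2) \textit{Removing the other atoms.} Split $A=A_{\rm far}+A_{\rm near}$ according to whether $\varrho>10\ell$ or $\varrho\le10\ell$. By (L2), $\Phi[A_{\rm far}]=\sum_j\Phi_j[A_{\rm far}]$ up to a negligible error. In $\Phi_j[A_{\rm far}]$, atom $j$ is within $2\ell$ of atom 1 and all other atoms are farther than $8\ell$. So $X$ does not connect different $j$.

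In $\Phi[A_{\rm near}]$ and $\Phi_2[A_{\rm near}]$, at least two atoms are within $12\ell$ of atom 1. In the states generated by $1_{\varrho>20\ell}A$, only one atom is within $18\ell$ of it. So $X$ does not connect these two kinds of states either. Every term that contains $A_{\rm near}$ therefore involves only $1_{\varrho\le20\ell}A$, in both bra and ket. By Eqs.~(\ref{norm}) and (\ref{reg}) such a term is $\OO(\ell^\nu)$.

We apply this argument once to $\Phi[A]$ and once to $\Phi_2[A]$, and find
\begin{equation}
N\langle\Psi|X|\Psi\rangle={\cal B}(A,A)+\OO(\ell^\nu),\qquad{\cal B}(A',A)=N(N-1)\langle\Phi_2[A']|X|\Phi_2[A]\rangle.\label{B}
\end{equation}

(3) \textit{Removing fast pairs.} Let $A_<=1_{\Lambda\le1/\ell}A$ and $A_>=A-A_<$. The operator defined by the form ${\cal B}$ commutes with $H_{N-2}$. All its repeated commutators with $\PP$ are bounded, because each one only inserts a derivative of $U$ into a heat operator. Its matrix elements with a momentum transfer above $1/(2\ell)$ are therefore $\OO(\ell^M)$ for every $M$. So $A_>$ couples only to $1_{\Lambda>1/(2\ell)}A$, up to a negligible error. Equations (\ref{norm}) and (\ref{reg}) give
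\begin{equation}
{\cal B}(A,A)={\cal B}(A_<,A_<)+\OO(\ell^{1+2\gamma}).\label{slow}
\end{equation}

(4) \textit{Validity of the formal series.} For the amplitude $A_<$ and $k\sim K$, the $j$-th term of the formal solution of Eq.~(\ref{feq}) has norm $\lesssim K^{-2}(K\ell)^{-j}$. Keep $M$ terms and multiply them by a smooth cutoff $\chi(\kk/K)$ that equals one near the support of $w$. Through Eq.~(\ref{ansatz}) this defines a state $\Phi^{(M)}$. Let $Y=\Phi_2[A_<]-\Phi^{(M)}$, so that $\|Y\|\lesssim1$.

We have $L_2\Phi_2=q_2-e^{-\tau L_2}q_2$, and the last term is negligible at $p_1\sim K$, as in Eq.~(\ref{drop}). Hence $\|\chi_1L_2Y\|\lesssim K^{3/2-M\delta}$ for any cutoff $\chi_1({\bf p}_1/K)$ supported where $\chi=1$.

On states with $p_1\sim K$ we have $L_2\gtrsim K^2$. If $\chi_2$ is supported strictly inside the region where $\chi_1=1$, then up to a negligible error
\begin{equation}
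K^2\|\chi_2Y\|\lesssim\|\chi_2L_2Y\|+\|[U(\rr_1),\chi_2]Y\|\lesssim K^{3/2-M\delta}+\|\chi_1Y\|.
\end{equation}
Each repetition with a further nested cutoff gains a factor $K^{-2}$ on the last term. For large $M$, $\|XY\|$ is thus smaller than any prescribed power of $1/K$. To that accuracy,
\begin{equation}
{\cal B}(A_<,A_<)=\sum_{j<M}K^{-1-j}\,b_j(A_<,A_<),
\end{equation}
where $b_j$ is the term of order $k^{-4-j}$ in the series of Eq.~(\ref{red}), integrated against $w$.

(5) \textit{Truncation.} The form $b_j$ has degree at most $j$ and smooth bounded coefficients. Hence $|b_j(A',A)|\lesssim\|\Lambda^\beta A'\|\,\|\Lambda^{j-\beta}A\|$ for every real $\beta$. By Eq.~(\ref{reg}),
\begin{equation}
\begin{aligned}
|b_j(A_<,A_<)|&\lesssim\|\Lambda^{j/2}A_<\|^2\lesssim\ell^{2\gamma-j}&&(j\ge5),\\
|b_j(A,A)-b_j(A_<,A_<)|&\lesssim\|\Lambda^\gamma A\|\,\|\Lambda^{j-\gamma}A_>\|\lesssim\ell^{2\gamma-j}&&(j\le4).
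\end{aligned}
\end{equation}
Since $K^{-1}\le\ell$, each of these errors contributes $\OO(\ell^{1+2\gamma})$. Combining this with Eqs.~(\ref{B}) and (\ref{slow}), we arrive at
\begin{equation}
N\langle\Psi|X|\Psi\rangle=\sum_{j=0}^4K^{-1-j}b_j(A,A)+\OO(\ell^{1+2\gamma}).
\end{equation}
Taking $\delta$ small and $2\gamma$ close to $\nu-1$ proves Eq.~(\ref{red}).

\section{Proof of Eq.~(\ref{main})}

(1) We first omit $\Delta V$, $\Delta\BB$ and ${\bf b}$ from Eq.~(\ref{feq}). The solution is
\begin{equation}
f_0=(z-d_\alpha z^{-1}d_\alpha)^{-1}A,\qquad\ff=-z^{-1}\dd f_0.\label{zero}
\end{equation}
At zeroth and first order in $\dd$, Eq.~(\ref{red}) then gives $\langle z^{-2}\rangle$ and $-\sg\cdot\langle z^{-1}\dd z^{-2}+z^{-2}\dd z^{-1}\rangle$. These are exactly the corresponding terms of $\langle(z+\sg\cdot\dd)^{-2}\rangle$.

The higher terms start at $k^{-6}$. The components of $\dd$ commute with one another, and $[\dd,z]=2i\lambda\nabla V$ is smaller than $\dd z$ by three powers of $k$. In these terms we may therefore treat all operators as commuting, with an error $\OO(k^{-9})$. For commuting operators, Eq.~(\ref{zero}) says that $f_0+\ff\cdot\sg=(z+\sg\cdot\dd)^{-1}A$. Thus Eq.~(\ref{zero}) yields
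\begin{equation}
\langle(k^2-kx+W)^{-2}\rangle=k^{-4}\sum_{j\ge0}(j+1)\big\langle(x/k-W/k^2)^j\big\rangle
\end{equation}
through order $k^{-8}$. This is Eq.~(\ref{main}) without $\Gamma_0$ and ${\bm\Gamma}$.

(2) We now restore the omitted terms. Let $t_{ij}=\delta_{ij}-4u_iu_j$ and $p=\uu\cdot\PP$. Subscripts $i,j$ on $V$ and $\BB$ denote spatial derivatives. The solution (\ref{zero}) begins as
\begin{equation}
f_0=\Big(\frac1{k^2}+\frac p{k^3}+\cdots\Big)A,\qquad\ff=\Big(-\frac{2\gv}{k^3}+\frac{t_{ij}{\bm\lambda}_iP_j}{k^4}+\cdots\Big)A.
\end{equation}
We need its corrections through order $k^{-6}$, and write them as
\begin{equation}
\delta f_0=(\alpha_0k^{-5}+\beta_0k^{-6})A,\qquad\delta\ff=({\bm\alpha}k^{-5}+{\bm\beta}k^{-6})A.
\end{equation}
We use $\partial k^{-2}/\partial k_i=-2u_ik^{-3}$ and $\partial(u_jk^{-3})/\partial k_i=t_{ij}k^{-4}$. With $T[V]=t_{ij}(iV_iP_j+V_{ij})$, and $T[\BB]$ defined likewise, Eq.~(\ref{feq}) gives
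\begin{equation}
\begin{aligned}
\alpha_0&=2i\,\partial_uV,\qquad{\bm\alpha}=2i{\bf e},\qquad{\bf e}=\partial_u\BB+{\bf b}\times\gv,\\
\beta_0&=p\alpha_0-2\gv\cdot{\bm\alpha}-T[V]+2it_{ij}\BB_i\cdot{\bm\lambda}_j,\\
{\bm\beta}&=p{\bm\alpha}-2\gv\alpha_0-T[\BB]+2it_{ij}V_i{\bm\lambda}_j-it_{ij}({\bf b}\times{\bm\lambda}_i)P_j-2t_{ij}\BB_i\times{\bm\lambda}_j.
\end{aligned}
\end{equation}
The operators $\alpha_0$ and ${\bm\alpha}$ are anti-Hermitian, so they do not change Eq.~(\ref{red}) at order $k^{-7}$. At order $k^{-8}$ the changes are
\begin{equation}
\Gamma_0=2\re\langle\beta_0+p\alpha_0-2\gv\cdot{\bm\alpha}\rangle,\qquad
{\bm\Gamma}=2\re\langle{\bm\beta}+p{\bm\alpha}-2\gv\alpha_0\rangle-8\,\gv\times\langle{\bf e}\rangle.
\end{equation}
The last term comes from the antisymmetric product in Eq.~(\ref{red}).

(3) For a Hermitian operator $Q$, put $\partial_jQ=i[P_j,Q]$. Then
\begin{equation}
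\re\langle iP_jQ\rangle=-\re\langle iQP_j\rangle=\tfrac12\langle\partial_jQ\rangle.
\end{equation}
In particular, $\re\langle T[V]\rangle=\frac12t_{ij}\langle V_{ij}\rangle$. Dropping the anti-Hermitian terms, we find
\begin{equation}
\Gamma_0=4\re\langle p\alpha_0\rangle-2\re\langle T[V]\rangle=\langle4\partial_u^2V-t_{ij}V_{ij}\rangle,
\end{equation}
which is Eq.~(\ref{g0}). With $\partial_j{\bf b}=2\BB_j$, the surviving contributions to ${\bm\Gamma}$ are
\begin{equation}
\begin{aligned}
4\re\langle p{\bm\alpha}\rangle&=\langle4\partial_u^2\BB+8\,\partial_u\BB\times\gv\rangle,\\
-2\re\langle T[\BB]\rangle&=\langle4\partial_u^2\BB-\nabla^2\BB\rangle,\\
-2t_{ij}\re\langle i({\bf b}\times{\bm\lambda}_i)P_j+2\BB_i\times{\bm\lambda}_j\rangle&=\langle8\,\partial_u\BB\times\gv-2\BB_j\times{\bm\lambda}_j\rangle,\\
-8\,\gv\times\langle{\bf e}\rangle&=\langle8\,\partial_u\BB\times\gv-8\,\gv\times({\bf b}\times\gv)\rangle.
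\end{aligned}
\end{equation}
Their sum is Eq.~(\ref{gv}). This completes the proof of Eq.~(\ref{main}).

\end{document}
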